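\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\nin}{\nu_{\mathrm{in}}}
\newcommand{\nout}{\nu_{\mathrm{out}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Polynomials interpolating totally positive sequences]%
{Sharp estimates for the zeros of polynomials interpolating totally positive sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Totally positive sequences, P\'olya frequency sequences,
zeros of polynomials, Ehrhart polynomials, asymptotic estimates}

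\subjclass[2020]{Primary 30C15; Secondary 26C10, 41A60, 52B20}

\begin{document}

\begin{abstract}
We study the zeros of the real polynomials $P$ of degree $n$ for which the sequence
$(P(k))_{k\ge0}$ is totally positive. All these zeros lie in the disk
$|x+\frac12|\le n-\frac12$. For even $n$, the greatest possible distance from the origin
to the nearest zero has order $\log n$. When all the zeros are real, the greatest possible
gap between successive ones has order $n/\log n$. This proves one conjecture of
Vishnyakova and disproves two others.

The first result applies to every lattice polytope with a real-rooted $h^*$-polynomial,
and it extends to sequences weighted by a Pochhammer symbol.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A real sequence $(u_k)_{k\ge0}$ is \emph{totally positive}, or a P\'olya frequency
sequence, if all the minors of the Toeplitz matrix $(u_{j-i})$ are nonnegative, where
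$u_k=0$ for $k<0$. When $u_k=P(k)$ for a real polynomial $P$ of degree $n\ge1$, the
generating function has the form
\begin{equation}\label{eq:GF}
  \sum_{k=0}^\infty P(k)z^k=\frac{W(z)}{(1-z)^{n+1}},
\end{equation}
with $W$ a polynomial of degree at most $n$. By the theorem of Aissen, Edrei, Schoenberg
and Whitney~\cite{AESW}, this sequence is totally positive if and only if $P$ has positive
leading coefficient and all the zeros of $W$ are real and nonpositive. We write $U_n$ for
the set of such $P$.

The class $U_n$ contains $\binom{x+n}{n}$, for which $W=1$, and $(x+1)^n$, for which $W$
is the Eulerian polynomial. More generally, Brenti~\cite{Bre} showed that a monic $P$
with real zeros $x_1\le\dots\le x_n$ belongs to $U_n$ if it vanishes at every integer of
$[x_1,-1]\cup[0,x_n]$. In general, however, the zeros of $P\in U_n$ need not be real.

The known restrictions on their size use only that $W$ has nonnegative coefficients.
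Under that hypothesis the real zeros of $P$ lie in $[-n,n-1]$ (see~\cite{BDDPS}), and
Braun~\cite{Braun} proved that all the zeros satisfy
\begin{equation}\label{eq:braun}
  \left|x+\tfrac12\right|\le n\left(n-\tfrac12\right).
\end{equation}
The order $n^2$ is attained by Ehrhart polynomials of lattice polytopes~\cite{BHW}.

Vishnyakova~\cite[Open Problems 6.1--6.3]{V1} asked what total positivity adds to this.
Let
$$
  R_n=\sup_{P\in U_n}\ \max_{P(x)=0}|x|,
  \qquad
  r_n=\sup_{P\in U_n}\ \min_{P(x)=0}|x|,
$$
and let $g_n$ be the supremum of the distances between successive zeros of those
$P\in U_n$ whose zeros are all real. She showed that $r_n=1$ for odd $n$ and that
$r_2\ge(1+\sqrt2)/2$. She conjectured that $R_n=n$, that $r_n$ is bounded, and that $g_n$
is bounded by a constant smaller than~$2$.

Here we settle the three conjectures. The first is true and the other two are false; in
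fact
\begin{equation}\label{eq:main}
  R_n=n,
  \qquad
  r_n\asymp\log n\quad(n\text{ even}),
  \qquad
  g_n\asymp\frac{n}{\log n},
\end{equation}
where $\asymp$ means that the quotient lies between two positive constants for large
$n$. We give explicit constants but do not determine the best ones. For $R_n$ we prove
more: on $U_n$, the radius in \eqref{eq:braun} can be divided by $n$. The three results
are obtained in Sections~\ref{sec:largest}, \ref{sec:smallest} and~\ref{sec:gaps}.

The bound for $R_n$ comes from reducing to the case of a single multiple zero of $W$,
where the zeros of $P$ are eigenvalues of a tridiagonal matrix. The upper bounds for
$r_n$ and $g_n$ need little more than log-concavity. Most of the work goes into the two
lower bounds, which require us to prescribe the zeros of $P$ and then find $n$ real zeros
of~$W$. It is known that multiplying an Ehrhart polynomial by enough linear factors can
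make $W$ real-rooted~\cite[Section~8]{WEP}, whereas raising it to a high power need
not~\cite{BFJ}. Our examples also contain a high power, and the difficulty is to keep its
exponent small. We do so by placing zeros extremely close to a long run of integers,
which lets us choose the values of $P$ on that run almost freely.

In Section~\ref{sec:pochhammer} we carry the result on $R_n$ over to the weighted
sequences considered in~\cite{V2}.

\section{The numerator of the generating function}\label{sec:numerator}

If $W(z)=\sum_j h_jz^j$, then \eqref{eq:GF} is equivalent to
\begin{equation}\label{eq:binomial}
  P(x)=\sum_{j=0}^n h_j\binom{x+n-j}{n}.
\end{equation}
For $P\in U_n$ all the $h_j$ are nonnegative. The reflected polynomial
$P^*(x)=(-1)^nP(-1-x)$ has numerator $z^nW(1/z)$, since
$(-1)^n\binom{-1-x+n-j}{n}=\binom{x+j}{n}$. The following properties are standard
(compare~\cite[Sections 2 and~3]{V1}).

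\begin{lemma}\label{lem:basic}
Let $P\in U_n$ and $s=\deg W$.
\begin{enumerate}
\item[(a)] $P^*\in U_n$.
\item[(b)] $P(k)^2\ge P(k-1)P(k+1)$ for every integer $k\ge1$.
\item[(c)] $(k+1)P(k+1)\ge(k+1+n)P(k)\ge0$ for every integer $k\ge0$.
\item[(d)] The real zeros of $P$ lie in $[-n,s-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the form of the numerator of $P^*$, and (b) says that a minor of
order two is nonnegative. Part (c) holds for each summand of \eqref{eq:binomial}. For
(d), the binomial coefficients with $j\le s$ are all positive when $x>s-1$, and all have
sign $(-1)^n$ when $x<-n$.
\end{proof}

We write $\Delta^2f(x)=f(x+1)-2f(x)+f(x-1)$. Far from its zeros, every polynomial is
log-concave.

\begin{lemma}\label{lem:concave}
Let $Q$ be a real polynomial of degree $d$ with positive leading coefficient and zeros in
$|x|\le\rho$, where $\rho\ge1$. Then
$$
  \Delta^2\log Q(k)\le-\frac{0.7\,d}{(k+1)^2},\qquad k\ge10\rho.
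$$
\end{lemma}

\begin{proof}
The left side equals $(\log Q)''(x)=-x^{-2}\sum_\zeta(1-\zeta/x)^{-2}$ for some $x$ with
$|x-k|\le1$, where $\zeta$ runs over the zeros. As $|\zeta/x|\le\frac19$, each summand has
real part at least $2-(\frac98)^2>0.7$.
\end{proof}

We will twice use the coincidence theorem of Grace, Walsh and Szeg\H{o}
\cite[Section~3.4]{RS}. It states that if a polynomial $\Phi(z_1,\dots,z_s)$ is symmetric
and of degree at most one in each variable, and $z_1,\dots,z_s$ lie in a closed disk or
closed half-plane $C$, then $\Phi(z_1,\dots,z_s)=\Phi(z,\dots,z)$ for some $z\in C$.

\section{The zeros of largest modulus}\label{sec:largest}

Let $e_j$ denote the $j$th elementary symmetric function and
$(\beta)_j=\beta(\beta+1)\cdots(\beta+j-1)$. For $\beta>0$ we define
\begin{equation}\label{def:M}
  M(x;q_1,\dots,q_s)=\sum_{j=0}^s e_{s-j}(q_1,\dots,q_s)\,
  \frac{x(x-1)\cdots(x-j+1)}{(\beta)_j}.
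\end{equation}

\begin{prop}\label{prop:ellipse}
Let $\beta>0$, $s\ge1$, and let $q_1,\dots,q_s$ be real. The nonreal zeros of
$M(x;q_1,\dots,q_s)$ lie in the ellipse
$$
  E=\Bigl\{-\tfrac\beta2+\bigl(s-1+\tfrac\beta2\bigr)u+i\sqrt{(s-1)(s-2+\beta)}\;v
  \ :\ u^2+v^2\le1\Bigr\},
$$
where $u$ and $v$ are real.
\end{prop}

\begin{proof}
We first take all the $q_i$ equal. Let $M_k(x,q)=(\beta)_kM(x;q,\dots,q)$, with $k$
copies of $q$; this is a Meixner polynomial in $x$. With $p=1-q$, the binomial series
gives
$$
  G(t)=\sum_{k=0}^\infty M_k(x,q)\frac{t^k}{k!}=(1+pt)^x(1-qt)^{-x-\beta}.
$$
Thus $(1+pt)(1-qt)G'=(x+\beta q+\beta pqt)G$. Setting $c=2q-1$ and comparing
coefficients, we get
$$
  M_{k+1}=\Bigl(x+\tfrac\beta2+c\bigl(k+\tfrac\beta2\bigr)\Bigr)M_k
  +\frac{1-c^2}{4}\,k(k-1+\beta)\,M_{k-1}.
$$
Consequently
\begin{equation}\label{eq:det}
  M_s(x,q)=\det\Bigl(\bigl(x+\tfrac\beta2\bigr)I+cA+\sqrt{c^2-1}\,B\Bigr).
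\end{equation}
Here $A$ is diagonal with entries $k+\frac\beta2$ for $0\le k<s$, and $B$ is symmetric
and tridiagonal, with zero diagonal and off-diagonal entries
$\frac12\sqrt{k(k-1+\beta)}$ for $1\le k<s$. Note that $\|A\|=s-1+\frac\beta2$ and
$\|B\|\le\sqrt{(s-1)(s-2+\beta)}$.

Suppose that $q$ is real and $M_s(x,q)=0$. If $|c|\ge1$, then $-x-\frac\beta2$ is an
eigenvalue of a real symmetric matrix, so $x$ is real. If $|c|<1$, a unit eigenvector $f$
gives
$$
  x+\tfrac\beta2=-c\,\langle Af,f\rangle-i\sqrt{1-c^2}\,\langle Bf,f\rangle,
$$
so $x\in E$.

Now let $x$ vary in the connected set $D=\{\Im x>0\}\setminus E$, and regard $M_s(x,q)$
as a polynomial in $q$. It has degree $s$ and leading coefficient $(\beta)_s$, and we
have just seen that it has no real zeros. Hence the number of its zeros in the upper
half-plane is constant on $D$. As $x\to i\infty$,
$$
  x^{-s}M_s(x,xw)\longrightarrow
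  (\beta)_s\sum_{j=0}^s\binom sj\frac{w^{s-j}}{(\beta)_j}
  =s!\,w^sL_s^{(\beta-1)}(-1/w).
$$
The Laguerre polynomial $L_s^{(\beta-1)}$ has $s$ positive zeros, so the limit has $s$
negative zeros. It follows that $M_s(x,q)\ne0$ whenever $x\in D$ and $\Im q\ge0$. By the
coincidence theorem, $M(x;q_1,\dots,q_s)\ne0$ on $D$. Conjugation takes care of
$\Im x<0$.
\end{proof}

\begin{theorem}\label{thm:largest}
Let $P\in U_n$ and $s=\deg W\ge1$. All the zeros of $P$ lie in the closed ellipse with
major axis $[-n,s-1]$ and minor semiaxis $\sqrt{(s-1)(n-1)}$. In particular, the zeros of
every $P\in U_n$ satisfy
\begin{equation}\label{eq:disk}
  \left|x+\tfrac12\right|\le n-\tfrac12,
\end{equation}
and $R_n=n$.
\end{theorem}

\begin{proof}
Up to a positive factor, $W(z)=\prod_{i=1}^s(q_i+(1-q_i)z)$ with $0\le q_i<1$. Since
$\binom{x+n-j}{n}$ is the coefficient of $t^n$ in $(1+t)^{x+n-j}$, formula
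\eqref{eq:binomial} shows that $P(x)$ is the coefficient of $t^n$ in
$(1+t)^{x+n-s}\prod_i(1+q_it)$. Therefore
$$
  P(x)=\sum_{j=0}^s e_{s-j}(q_1,\dots,q_s)\binom{x+n-s}{n-s+j}
  =\binom{x+n-s}{n-s}M(x;q_1,\dots,q_s)
$$
with $\beta=n-s+1$. Proposition~\ref{prop:ellipse} locates the nonreal zeros and
Lemma~\ref{lem:basic}(d) the real ones. The ellipse lies in the disk with diameter
$[-n,s-1]$, which gives \eqref{eq:disk}. In the remaining case $s=0$ the zeros are
$-1,\dots,-n$, and this also shows that $R_n\ge n$.
\end{proof}

\begin{example}\label{ex:cross}
Take $W=(1+z)^n$, so that $s=n$, $\beta=1$ and $c=0$. By \eqref{eq:det}, the zeros of
$P$ are $-\frac12+i\mu$ with $\mu$ an eigenvalue of $B$; this case of the recurrence
appears in~\cite[Section~5]{V1}. Testing $B$ on the indicator vector of the last
$\lfloor\sqrt n\rfloor$ coordinates gives $\|B\|\sim n$. Thus \eqref{eq:disk}, which is
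attained at $-n$ and $n-1$, is asymptotically sharp in the vertical direction too.
\end{example}

If $P$ is the Ehrhart polynomial of a lattice polytope, then $W$ is its
$h^*$-polynomial, whose coefficients are nonnegative. We obtain the following.

\begin{corollary}\label{cor:ehrhart}
If an $n$-dimensional lattice polytope has a real-rooted $h^*$-polynomial, then the zeros
of its Ehrhart polynomial satisfy \eqref{eq:disk}, and hence $-n\le\Re x\le n-1$.
\end{corollary}

The last inequalities were conjectured for all lattice polytopes in~\cite{BDDPS}, and
they fail in that generality~\cite{Hig}.

\section{Approximations to the generating function on the negative axis}
\label{sec:approx}

To construct elements of $U_n$ with many nonreal zeros we need a way of counting the
negative zeros of $W$. In this section
$$
  P(x)=\prod_{i=1}^n(x+a_i)=\sum_{m=0}^np_mx^m
$$
is a real polynomial with $|a_i|\le\rho$, where $1\le\rho\le n^{1/5}$. All estimates as
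$n\to\infty$ are uniform in $P$. We evaluate \eqref{eq:GF} at $z=-e^{-\tau}$ and set
$$
  F(\tau)=\frac{W(-e^{-\tau})}{(1+e^{-\tau})^{n+1}},\qquad\tau\ge0.
$$

For $m\ge1$ and $0<|\lambda|<1$ there is the classical expansion
\cite[Section~1.11]{Bate}
\begin{equation}\label{eq:poles}
  \sum_{k=0}^\infty k^m\lambda^k=m!\sum_{j\in\Z}\frac1{(2\pi ij-\log\lambda)^{m+1}}.
\end{equation}
The left side is a multiple of an Apostol-Bernoulli number. Navas, Ruiz and Varona
\cite[Sections 3 and~6]{NRV} order the terms of \eqref{eq:poles} by modulus and show
that, for fixed $\lambda<0$, the first conjugate pair gives an oscillating main term. We
need this for the whole polynomial $P$, and for $|\lambda|$ as small as about
$e^{-2\sqrt n}$.

Let $w_j=\tau+(2j+1)\pi i$ and
$$
  T(w)=\sum_{m=0}^n\frac{p_m\,m!}{w^{m+1}}=\frac{n!}{w^{n+1}}\,\Psi(w),
  \qquad
  \Psi(w)=\sum_{l=0}^ne_l(a_1,\dots,a_n)\frac{(n-l)!}{n!}\,w^l.
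$$
Then \eqref{eq:poles} gives, for $\tau>0$ and by continuity for $\tau=0$,
\begin{equation}\label{eq:F-poles}
  F(\tau)=\frac{p_0}{1+e^{-\tau}}+\sum_{j\in\Z}\Bigl(T(w_j)-\frac{p_0}{w_j}\Bigr).
\end{equation}

\begin{lemma}\label{lem:Psi}
Let $\Omega=n/(16\rho)$. For $|w|\le4\Omega$ we have
$|\Psi(w)|\ge\frac34e^{-\rho|w|}$. The branch $\psi=\log\Psi$ with $\psi(0)=0$ is real
for real $w$, and $|\psi''(w)|\le n/(9\Omega^2)$ for $|w|\le\Omega$.
\end{lemma}

\begin{proof}
If all the $a_i$ equal $a$, then $\Psi(w)=E_n(aw)$, where $E_n(u)=\sum_{l\le n}u^l/l!$.
By the coincidence theorem, in general $\Psi(w)=E_n(u)$ for some $u$ with
$|u|\le\rho|w|\le n/4$. For such $u$,
$$
  |1-e^{-u}E_n(u)|=\Bigl|\frac1{n!}\int_0^ut^ne^{-t}\,dt\Bigr|
  \le\frac{|u|^{n+1}e^{|u|}}{(n+1)!}
  \le\frac14\Bigl(\frac{e^{5/4}}4\Bigr)^n\le\frac14.
$$
This proves the lower bound. Hence the zeros $\zeta$ of $\Psi$, of which there are at
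most $n$, satisfy $|\zeta|>4\Omega$, and it remains to note that
$\psi''(w)=-\sum_\zeta(w-\zeta)^{-2}$.
\end{proof}

\begin{prop}\label{prop:approx}
If $n$ is sufficiently large, $\tau\ge0$ and $\tau^2+\pi^2\le5n$, then
$$
  |F(\tau)-2\Re T(\tau+\pi i)|\le|T(\tau+\pi i)|.
$$
\end{prop}

\begin{proof}
Let $w=\tau+iy$ with $y>0$ and $|w|\le\Omega$. Lemma~\ref{lem:Psi} gives
$|\Im\psi'(w)|\le ny/(9\Omega^2)$, so
$$
  \frac{\partial}{\partial y}\log|T(w)|=-\frac{(n+1)y}{|w|^2}-\Im\psi'(w)
  \le-\frac{8n}9\,\frac y{|w|^2}.
$$
Integrating and using Bernoulli's inequality, we find for $j\ge1$ and $|w_j|\le\Omega$
that
$$
  \Bigl|\frac{T(w_j)}{T(w_0)}\Bigr|
  \le\Bigl(1+\frac{4\pi^2j(j+1)}{5n}\Bigr)^{-4n/9}\le\frac1{3j(j+1)}.
$$
Since $w_{-1-j}=\overline{w_j}$, the terms $T(w_j)$ with $j\ne0,-1$ and
$|w_j|\le\Omega$ contribute at most $\frac23|T(w_0)|$ to \eqref{eq:F-poles}.

For the other terms, let
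$T^+=\sum_m|p_m|\,m!\,\Omega^{-m-1}\le n!\,\Omega^{-n-1}e^{\rho\Omega}$. The quantity
$T^+\Omega^2/|w_j|^2$ bounds $|T(w_j)-p_0/w_j|$ when $|w_j|>\Omega$, and it bounds
$|p_0/w_j|$ when $|w_j|\le\Omega$. Also $|p_0|\le\Omega T^+$ and
$\sum_j|w_j|^{-2}\le\frac14$. So these terms contribute at most
$\Omega^2T^+\le n!\,\Omega^{1-n}e^{n/16}$. This is $o(|T(w_0)|)$, because
$\Omega\ge n^{4/5}/16$ while
$|T(w_0)|\ge\frac34n!\,(5n)^{-(n+1)/2}e^{-n/16}$.
\end{proof}

For larger $\tau$ a single term of the power series dominates, as in Hutchinson's
criterion for real zeros~\cite{Hut}. The two counts fit together exactly.

\begin{prop}\label{prop:criterion}
Let $n$ be even and sufficiently large, and let $P$ be as above with $P(-1-x)=P(x)$.
Suppose that $P(k)>0$ for all integers $k\ge0$ and that
\begin{equation}\label{eq:ten}
  P(k)^2\ge10\,P(k-1)P(k+1)
\end{equation}
for $1\le k\le10\rho$. Then $P\in U_n$.
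\end{prop}

\begin{proof}
Let $K=\lfloor\sqrt n/2\rfloor$. By Lemma~\ref{lem:concave}, the whole sequence $P(k)$ is
log-concave, and \eqref{eq:ten} holds for $1\le k\le K$, since $2.8>\log10$. Hence the
numbers
$$
  \tau_k=\frac12\log\frac{P(k+1)}{P(k-1)},\qquad1\le k\le K,
$$
are decreasing. The symmetry of $P$ gives $\sum_i(a_i-\frac12)=0$, so
$$
  \frac{P'(x)}{P(x)}=\frac{n}{x+\frac12}\bigl(1+O(\rho^2/n)\bigr),\qquad|x-K|\le1,
$$
and therefore
\begin{equation}\label{eq:tauK}
  \tau_K=\frac n{K+\frac12}\bigl(1+O(n^{-3/5})\bigr)\sim2\sqrt n.
\end{equation}

In the series $F(\tau_k)=\sum_l(-1)^lP(l)e^{-l\tau_k}$, the terms with $l=k\pm1$ are
equal, and their modulus is at most $10^{-1/2}$ times that of the term with $l=k$. By
log-concavity the same holds for $l=k\pm i$ with $10^{-i/2}$. As $2/(\sqrt{10}-1)<1$, the
sign of $F(\tau_k)$ is $(-1)^k$. Since $F(+\infty)=P(0)>0$, there are at least $K$ zeros
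of $F$ in $(\tau_K,\infty)$.

For $0\le\tau\le\tau_K$, write $T(\tau+\pi i)=|T(\tau+\pi i)|\,e^{-i\theta(\tau)}$ with
$$
  \theta(\tau)=(n+1)\arg(\tau+\pi i)-\Im\psi(\tau+\pi i).
$$
We have $\psi'(0)=\frac12$ and $\psi''=O(n^{-3/5})$, so
$\Im\psi(\tau+\pi i)=\frac\pi2+o(1)$. With \eqref{eq:tauK}, this gives
$$
  \theta(0)=\frac n2\,\pi+o(1),\qquad\theta(\tau_K)=K\pi+o(1).
$$
By Proposition~\ref{prop:approx}, $F(\tau)$ has the sign of $\cos\theta(\tau)$ whenever
$|\cos\theta(\tau)|>\frac12$. So $F$ has at least $\frac n2-K$ zeros in $(0,\tau_K)$.

We have found $\frac n2$ zeros of $W$ in $(-1,0)$. Since $P^*=P$, their reciprocals are
zeros as well, and this accounts for all of them.
\end{proof}

\section{The zeros of smallest modulus}\label{sec:smallest}

For odd $n$, Lemma~\ref{lem:basic} gives $P(-1)\le0\le P(0)$, and so $r_n=1$, as observed
in~\cite{V1}. For even $n$ there need be no sign change. However, $\log P$ must be concave
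on the integers to either side of $\{-1,0\}$ and must turn upwards in between, and this
forces a zero to lie nearby.

\begin{prop}\label{prop:r-upper}
For even $n\to\infty$, we have $r_n\le(2+o(1))\log n$.
\end{prop}

\begin{proof}
Let $r$ be the least modulus of a zero of $P\in U_n$, and let $s=2m+2$ be the even integer
with $\log n\le s<\log n+2$. We may assume that $r>s$, so that $L=\log P$ is real and
smooth on $[-s,s]$. Put $\chi(x)=\Delta^2L(x)+\Delta^2L(x-1)$. Lemma~\ref{lem:basic},
applied to $P$ and $P^*$, shows that $\chi(2j)\le0$ for $1\le|j|\le m$, and that
$$
  \sum_{j=-m}^m\chi(2j)=\log\frac{P(2m+1)}{P(2m)}+\log\frac{P^*(2m+1)}{P^*(2m)}
  \ge2\log2>1.
$$
Therefore
$$
  D=\sum_{j=-m}^m(-1)^j\binom{2m}{m+j}\chi(2j)
  \ge\binom{2m}m\sum_{j=-m}^m\chi(2j)\ge\frac{4^m}{s}.
$$
On the other hand, up to sign $D$ is a difference of $\chi$ of order $2m$ and step $2$,
so
$$
  D\le2\cdot4^m\max_{[-s,s]}|L^{(s)}|\le2\cdot4^m\,\frac{n\,(s-1)!}{(r-s)^s}.
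$$
Hence $r\le s+(2n\,s!)^{1/s}=(2+o(1))\log n$.
\end{proof}

For the lower bound we start with a polynomial $Q$ of degree $O(m)$ which is zero-free in
a disk of radius about $m$ and is log-concave at $1,\dots,m-1$. Beyond $m$ its values grow
too quickly. We take a high power of $Q$ and lower the offending values with a second
factor.

\begin{theorem}\label{thm:smallest}
For even $n\to\infty$,
$$
  \Bigl(\frac1{60}+o(1)\Bigr)\log n\le r_n\le(2+o(1))\log n.
$$
\end{theorem}

\begin{proof}
Only the lower bound remains. Let $n$ be large and even, and set
$$
  m=\Bigl\lfloor\frac{\log n}{60}\Bigr\rfloor,\quad
  b=e^{-4m},\quad\varepsilon=e^{-24m},\quad V(k)=e^{-5m}\sqrt k.
$$
We work with polynomials in $v=(x+\frac12)^2$, which are invariant under
$x\mapsto-1-x$, and we write $v_k=(k+\frac12)^2$.

Let $\omega(v)=\prod_{k=0}^m(v-v_k)$ and
$$
  Q(v)=1+\omega(v)\Biggl(\frac b{m!^2}
  +\sum_{k=0}^m\frac{e^{V(k)}-1}{\omega'(v_k)(v-v_k)}\Biggr).
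$$
This polynomial has degree $m+1$ in $v$, and $Q(v_k)=e^{V(k)}$ for $0\le k\le m$. Since
$$
  |\omega'(v_k)|=\frac{(m-k)!\,(m+k+1)!}{2k+1}\ge\frac{m!^2}2,
$$
we have
\begin{equation}\label{eq:Q}
  Q(v)=1+(1+\eta)\frac{b\,\omega(v)}{m!^2},\quad|\eta|\le\tfrac12,
  \qquad\text{for }|v|\ge(m+1)^2.
\end{equation}
On the circle $|v|=(m+1)^2$ we have $|\omega(v)|/m!^2\le2(m+1)^2(2e^2)^m\le e^{3m}$, so
$|Q-1|<1$ on and inside it. For $|v|\ge(13m)^2$ we have
$|\omega(v)|/m!^2\ge160^m\ge e^{5m}$, so $|Q-1|>1$. Hence the zeros of $Q$ satisfy
$m+1<|x+\frac12|<13m$.

Put $U(k)=\log Q(v_k)$. For $k>m$ we have $\omega(v_k)\ge(2m+2)!$, and \eqref{eq:Q} gives
$$
  b\le U(k)\le(2m+3)\log(k+1).
$$
Let $J$ be the largest integer such that $U(k)\ge V(k)+\varepsilon$ for all $m<k\le J$.
The last display shows that $e^m\le J<e^{11m}$. Define $Y(k)=V(k)$ for $0\le k\le J$ and
$Y(k)=U(k)$ for $k>J$. We claim that
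\begin{equation}\label{eq:Y}
  \Delta^2Y(k)\le-\varepsilon,\qquad1\le k\le e^{12m}.
\end{equation}
For $k\le J$ we have
$\Delta^2V(k)\le-\frac14e^{-5m}(k+1)^{-3/2}\le-2\varepsilon$, and this suffices because
$Y(J+1)<V(J+1)+\varepsilon$. For $k>J$, Lemma~\ref{lem:concave} gives
$\Delta^2U(k)\le-\varepsilon$, and this suffices because $Y(J)\le U(J)$.

Choose $\kappa\in\{0,1\}$ with $J-m+\kappa$ even, and then integers $N$ and $0\le t\le m$
such that
$$
  \frac n2=(m+1)N+(J-m)+\kappa+t.
$$
Since $n\ge e^{60m}$, we have $N\varepsilon\ge e^{34m}$. Let
$Z_0(v)=\prod_{m<k\le J}(v-v_k)$ and
$$
  Z(v)=Z_0(v)\Biggl(1+\sum_{m<k\le J}\frac{e^{-N(U(k)-V(k))}}{Z_0'(v_k)(v-v_k)}\Biggr),
$$
so that $Q(v_k)^NZ(v_k)=e^{NV(k)}$ for $m<k\le J$. The numerators in the sum are at most
$e^{-N\varepsilon}$, and $|Z_0'(v_k)|\ge1$. Thus $|Z/Z_0-1|\le\frac12$ at every point at
distance at least $1$ from the zeros of $Z_0$, including all the other $v_k$. In
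particular the zeros of $Z$ satisfy $m+1<|x+\frac12|<J+1$.

Now define the polynomial of degree $n$
$$
  P(x)=Q(v)^N\,Z(v)\,\bigl(v-(m+1)^2\bigr)^\kappa\bigl(v+(m+1)^2\bigr)^t.
$$
Its leading coefficient is positive, and its zeros satisfy $m+\frac12\le|x|\le\rho$ with
$\rho=J+2\le n^{1/5}$. By the choice of $\kappa$, we have $P(k)>0$ for every integer
$k\ge0$. Moreover
$$
  \log P(k)=NY(k)+O(mJ),\qquad0\le k\le e^{12m}.
$$
As $mJ=o(N\varepsilon)$, \eqref{eq:Y} implies \eqref{eq:ten} for $1\le k\le10\rho$.
Proposition~\ref{prop:criterion}, applied to the monic multiple of $P$, shows that
$P\in U_n$. Hence $r_n\ge m+\frac12$.
\end{proof}

\section{Gaps between successive zeros}\label{sec:gaps}

We now assume that all the zeros of $P$ are real. The upper bound rests on showing that
the zeros beyond a long gap use up a fixed amount of the slope of $\log P$ at each of
about $\log n$ scales.

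\begin{prop}\label{prop:g-upper}
For large $n$, we have $g_n\le400\,n/\log n$.
\end{prop}

\begin{proof}
Let $x'<x''$ be successive zeros of $P\in U_n$ and $G=x''-x'$. We may assume that
$G\ge n^{3/4}$ and, passing to $P^*$ if necessary, that $x'+x''\ge-1$. Then
$k_0=\lceil x''\rceil-3$ is a positive integer inside the gap. By
Lemma~\ref{lem:basic}(c), $P(k)>0$ for all integers $k\ge k_0$. Write the zeros to the
right of the gap as $k_0+d_i$, with $d_1\le d_2\le\cdots$. No $d_i$ is an integer, and
$2<d_1<3$.

For integers $j\ge0$ we split $\log\bigl(P(k_0+j+1)/P(k_0+j)\bigr)=A_j+B_j$, where
$$
  B_j=\sum_i\log\Bigl|\frac{j+1-d_i}{j-d_i}\Bigr|
$$
and $A_j$ is the corresponding sum over the zeros to the left of the gap. Those are at
distance at least $G-3$ from $k_0$, so with $S=2n/G$ we have
$$
  0\le A_j\le S,\qquad0\le A_j-A_{j+1}\le2n^{-1/2}.
$$
By Lemma~\ref{lem:basic}, $A_j+B_j$ is nonnegative and nonincreasing. In particular
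\begin{equation}\label{eq:budget1}
  \sum_i\frac1{d_i}\le-B_0\le S.
\end{equation}
Call $j\ge1$ \emph{free} if no $d_i$ lies in $[j-1,j+1]$. For such $j$ we have
$B_{j-1}-B_j\ge\sum_i(j-d_i)^{-2}$. The total decrease of $A_j+B_j$ is at most
$A_0+B_0\le S$, and hence
\begin{equation}\label{eq:budget2}
  \sum_{j\text{ free}}\ \sum_i\frac1{(j-d_i)^2}\le S.
\end{equation}

Let $X$ run over the powers of $8$ in $[8,n^{1/4}]$. If $[X,4X]$ contains both a free
integer and some $d_i$, then it contains a free integer adjacent to one that is not free.
This free integer is within $2$ of some $d_i$, so by \eqref{eq:budget2} there are at most
$4S$ such $X$. We claim that every other $X$ satisfies
\begin{equation}\label{eq:scale}
  X\sum_{d_i\ge X}\frac1{d_i^2}\ge\frac1{16}.
\end{equation}
If $[X,4X]$ contains no free integer, then it contains at least $X$ of the $d_i$, and
\eqref{eq:scale} is clear. If it contains no $d_i$, consider
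$$
  B_X-B_0\le A_0-A_X\le2n^{-1/4}.
$$
Each $d_i<X$ contributes positively to the left side, and $d_1$ contributes at least
$\frac13$. Each $d_i>4X$ contributes
$$
  \log\Bigl(1-\frac X{(d_i-X)(d_i-1)}\Bigr)\ge-\frac{4X}{d_i^2}.
$$
This proves \eqref{eq:scale}.

By \eqref{eq:budget1}, the left sides of \eqref{eq:scale} add up to at most $\frac87S$, so
\eqref{eq:scale} holds for at most $19S$ values of $X$. Altogether
$\lfloor\log n/(4\log8)\rfloor\le23S=46n/G$, and the result follows.
\end{proof}

The polynomials attaining this order have zeros far too large for
Proposition~\ref{prop:criterion}. We count the zeros of $W$ instead by an argument of
Budan-Fourier type. Given $0<u<v$, let $\nin(H)$ and $\nout(H)$ be the numbers of zeros of
a function $H$, with multiplicity, in $(u,v)$ and in $(0,u)\cup(v,\infty)$ respectively.

\begin{lemma}\label{lem:rolle}
Let $H$ be a real rational function bounded on $(0,\infty)$, let $c>0$, and let
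$H_1(y)=yH'(y)-cH(y)$. Suppose that $HH_1$ does not vanish at $u$ or $v$. Put
$\sigma(y)=1$ if $H(y)H_1(y)>0$ and $\sigma(y)=0$ otherwise. Then
$$
\begin{aligned}
  \nin(H_1)&\ge\nin(H)+\sigma(u)-\sigma(v),\\
  \nout(H_1)&\ge\nout(H)-\sigma(u)+\sigma(v).
\end{aligned}
$$
\end{lemma}

\begin{proof}
The positive zeros of $H_1$ are the critical points of $f=y^{-c}H$, and $\sigma=1$ where
$|f|$ is increasing. On an interval where $H$ has $\nu$ zeros, Rolle's theorem gives
$\nu-1$ critical points. There is one more if $|f|$ is increasing at the left endpoint.
There is also one more if $|f|$ is decreasing at the right endpoint, or if that endpoint
is $\infty$, where $f$ tends to $0$. The resulting lower bound remains valid for $\nu=0$.
So on $(0,u)$, $(u,v)$ and $(v,\infty)$ the number of zeros changes by at least
$-\sigma(u)$, $\sigma(u)-\sigma(v)$ and $\sigma(v)$, respectively.
\end{proof}

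\begin{theorem}\label{thm:gaps}
As $n\to\infty$,
$$
  \Bigl(\frac1{1000}+o(1)\Bigr)\frac n{\log n}\le g_n\le\frac{400\,n}{\log n}.
$$
\end{theorem}

\begin{proof}
Let $n$ be large, let $a$ be the largest odd integer not exceeding $n/(1000\log n)$, and
put $N=n-a+1$. We construct $P=x^NZ\in U_n$, where $Z$ is monic of degree $a-1$ and has
one real zero very close to each integer of $(a,2a)$. Such a $P$ has no zeros in $(0,a]$,
which proves the lower bound.

Let $\Lambda=N/a$, so that $1000\log a\le\Lambda\le1001\log a$, and let
$$
  \varphi(x)=N\log\frac xa-(x-a)\Lambda\log2,\qquad d(x)=\min(x-a,\,2a-x).
$$
The function $\varphi$ is strictly concave, with $\varphi(a)=\varphi(2a)=0$ and
$\varphi(\frac32a)>N/20$. Hence
\begin{equation}\label{eq:phi}
  e^{\varphi(x)}\ge a^{100\,d(x)},\qquad a\le x\le2a.
\end{equation}
From $\varphi'(x)=\Lambda(a/x-\log2)$ we get $|\varphi'|\le\Lambda$ on $[a,2a]$, and
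\begin{equation}\label{eq:slope}
  \varphi'\ge100\log a\ \text{ on }(0,\tfrac54a],
  \qquad
  \varphi'\le-100\log a\ \text{ on }[\tfrac74a,\infty).
\end{equation}

List the integers of $(a,2a)$ as $c_1,\dots,c_{a-1}$, in nonincreasing order of
$\varphi(c)$, and put $Z_j(x)=\prod_{i\le j}(x-c_i)$. We define
$$
  Z(x)=Z_{a-1}(x)\Bigl(1+\sum_{a<c<2a}\frac{\lambda_c}{x-c}\Bigr),
$$
with the $\lambda_c$ chosen so that
\begin{equation}\label{eq:values}
  Z(c)\,e^{\varphi(c)}=(a-1)!\binom{2a}{2c-2a},\qquad a<c<2a.
\end{equation}
Since $|Z_{a-1}'(c)|=(c-a-1)!\,(2a-1-c)!\ge(a-1)!\,a^{-d(c)}$, we have
\begin{equation}\label{eq:lambda}
  |\lambda_c|\le a^{4d(c)}e^{-\varphi(c)}\le a^{-6}e^{-0.9\,\varphi(c)}
\end{equation}
by \eqref{eq:phi}. For $|x-c|\le2|\lambda_c|$ the function $(x-c)Z(x)/Z_{a-1}(x)$ equals
$(x-c)(1+o(1))+\lambda_c$, so $Z$ has a real zero $x_c$ with $|x_c-c|\le2|\lambda_c|$.
These are all the zeros of $Z$.

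Put $\widetilde Z_j(x)=\prod_{i\le j}(x-x_{c_i})$, so that $\widetilde Z_{a-1}=Z$, and
consider the two chains
$$
  H_j(y)=\sum_{k\ge1}Z_j(k)e^{\varphi(k)}(-y)^k,
  \qquad
  \widetilde H_j(y)=\sum_{k\ge1}\widetilde Z_j(k)e^{\varphi(k)}(-y)^k.
$$
Up to a positive constant, these are the generating functions \eqref{eq:GF} of $x^NZ_j$
and $x^N\widetilde Z_j$ at $z=-2^{-\Lambda}y$. The series converge for $|y|<2^\Lambda$ and
continue to rational functions bounded on $(0,\infty)$. In each chain, consecutive members
are related as in Lemma~\ref{lem:rolle}. The chains start from the same function
$H_0=\widetilde H_0$, which has $N-1$ positive zeros because the Eulerian polynomials are
real-rooted~\cite{Fro}.

Let $p_j$ be the part of $H_j$ with $k\le2a$. The polynomials $p_1,\dots,p_{a-1}$ have at
most $2a^2$ zeros $\zeta$ in all. So we can choose $u\in[\frac12a^{-5},a^{-5}]$ and
$v\in[a^5,2a^5]$, neither of them a zero of $H_0$, such that
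\begin{equation}\label{eq:generic}
  |y-\zeta|\ge a^{-3}y\quad\text{for all these $\zeta$ and for $y=u,v$.}
\end{equation}

\emph{We claim that $H_j(y)$ and $\widetilde H_j(y)$ are nonzero and have the same sign,
for $y=u,v$ and $1\le j\le a-1$.}
By concavity, $c_1,\dots,c_j$ are the integers strictly between two integers $l$ and $r$,
where $a\le l<r\le2a$. The ordering gives $\varphi(l)\le\varphi(r-1)$ and
$\varphi(r)\le\varphi(l+1)$, so $|\varphi(l)-\varphi(r)|\le\Lambda$. Write
$$
  h=\min(\varphi(l),\varphi(r)),\qquad
  t_k=|Z_j(k)|e^{\varphi(k)}y^k,\qquad\Sigma=\sum_kt_k,
$$
and note that
\begin{equation}\label{eq:Zj}
  |Z_j(l-i)|=|Z_j(r+i)|=j!\binom{j+i}{i}\le j!\,a^i,\qquad i\ge0.
\end{equation}
For $k\notin(l,r)$, \eqref{eq:lambda} gives
\begin{equation}\label{eq:outside}
  \widetilde Z_j(k)=Z_j(k)\bigl(1+O(a^{-5}e^{-0.9h})\bigr).
\end{equation}
For $l<c<r$ we have $|\widetilde Z_j(c)|\le4|\lambda_c|\,j!$, so the term of index $c$ in
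$\widetilde H_j(y)$ has modulus at most $4\,j!\,a^{4d(c)}y^c$. When $y=u$, this is at most
$4e^{-0.9h}a^{-(c-l)}t_l$, by \eqref{eq:phi} and $d(c)\le d(l)+c-l$. When $y=v$, it is
likewise at most $4e^{-0.9h}a^{-(r-c)}t_r$. Thus
$$
  \widetilde H_j(y)-H_j(y)=O(a^{-1}e^{-0.9h}\,\Sigma),
$$
and the claim will follow once we show that $|H_j(y)|\ge\frac12e^{-0.9h}\Sigma$.

Suppose first that $l\le\frac54a$ and $r\ge\frac74a$. By \eqref{eq:slope} and
\eqref{eq:Zj}, we have $t_{l-i}\le a^{-93i}t_l$ and $t_{r+i}\le a^{-93i}t_r$. The quotient
$t_r/t_l=e^{\varphi(r)-\varphi(l)}y^{r-l}$ tends to $0$ for $y=u$ and to $\infty$ for
$y=v$. So one term dominates, and $|H_j(y)|\ge\frac12\Sigma$.

Otherwise, as $c_1$ is within $1$ of $a/\log2$, one of $l,r$ lies in
$(\frac54a,\frac74a)$. Then \eqref{eq:phi} gives $h\ge25a\log a-\Lambda\ge24a\log a$. For
$k>2a$,
$$
  t_k/t_r\le a^{7(k-r)}e^{\varphi(k)-\varphi(r)}\le a^{-17a}\,a^{-93(k-2a)},
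$$
so these terms add up to at most $a^{-17a}\Sigma$. By \eqref{eq:generic},
$|z-\zeta|\le a^4|y-\zeta|$ on the circle $|z|=y$, and hence
$|p_j(z)|\le a^{8a}|p_j(y)|$ there. Cauchy's inequalities give
$\sum_{k\le2a}t_k\le a^{9a}|p_j(y)|$. Therefore
$|H_j(y)|\ge a^{-10a}\Sigma\ge e^{-0.9h}\Sigma$, and the claim is proved.

The numbers $\sigma(u),\sigma(v)$ of Lemma~\ref{lem:rolle} are thus the same along both
chains. We apply the first inequality of that lemma to the $H_j$ and the second to the
$\widetilde H_j$, and add:
\begin{equation}\label{eq:count}
  \nin(H_{a-1})+\nout(\widetilde H_{a-1})\ge\nin(H_0)+\nout(H_0)=N-1.
\end{equation}

It remains to examine the last member of each chain on $[u,v]$. There $l=a$, $r=2a$ and
$Z_{a-1}(a)=Z_{a-1}(2a)=(a-1)!$. By \eqref{eq:slope} and \eqref{eq:Zj},
$$
  H_{a-1}(y)=-(a-1)!\,y^a\Bigl(1+\alpha(y)-y^a\bigl(1+\gamma(y)\bigr)\Bigr),
$$
where $\alpha$ and $\gamma$ are series in $1/y$ and $y$ without constant term, whose $i$th
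coefficients have modulus at most $a^{-99i}$. On $[u,v]$ the functions $\alpha$, $\gamma$,
$y\alpha'$ and $y\gamma'$ are $o(1)$, so $y^a(1+\gamma)/(1+\alpha)$ has positive
derivative. Hence $\nin(H_{a-1})\le1$, and \eqref{eq:count} gives
$\nout(\widetilde H_{a-1})\ge N-2$.

On the other hand, \eqref{eq:values} and \eqref{eq:outside} show that on $[u,v]$,
$$
\begin{aligned}
  -\frac{\widetilde H_{a-1}(y)}{(a-1)!\,y^a}
  &=\sum_{i=0}^a\binom{2a}{2i}(-y)^i+o(1+y^a)\\
  &=(1+y)^a\bigl(\cos(2a\arctan\sqrt y)+o(1)\bigr).
\end{aligned}
$$
The argument of the cosine increases from $o(1)$ to $a\pi-o(1)$, so
$\nin(\widetilde H_{a-1})\ge a$. The numerator $W$ of $P=x^NZ$ therefore has at least
$N-2+a=n-1$ negative zeros. It also vanishes at $0$, because $P(0)=0$. Hence $P\in U_n$.
\end{proof}

\begin{remark}
Propositions~\ref{prop:r-upper} and~\ref{prop:g-upper} use only that $P$ and $P^*$ satisfy
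(b) and (c) of Lemma~\ref{lem:basic}. Thus imposing all the remaining conditions of total
positivity changes the two extremal problems by at most a constant factor.
\end{remark}

\section{Sequences with Pochhammer weights}\label{sec:pochhammer}

For a parameter $\beta>0$, Vishnyakova~\cite{V2} replaces \eqref{eq:GF} by
$$
  \sum_{k=0}^\infty\frac{(\beta)_k}{k!}P(k)z^k=\frac{W_\beta(z)}{(1-z)^{n+\beta}}
$$
and studies the real polynomials $P$ of degree $n$ for which $W_\beta$ has only real
nonpositive zeros. The case $\beta=1$ is the one treated above. The analogue of the
problem on $R_n$ is \cite[Open Problem~7.2]{V2}, and Proposition~\ref{prop:ellipse}
answers it for every~$\beta$.

\begin{corollary}\label{cor:pochhammer}
Let $\beta>0$, and let $P$ be a real polynomial of degree $n$ such that $W_\beta$ has only
real nonpositive zeros. Then the zeros of $P$ satisfy
$$
  \left|x+\tfrac\beta2\right|\le n-1+\tfrac\beta2.
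$$
The largest possible modulus of such a zero is $n-1+\beta$.
\end{corollary}

\begin{proof}
Write $P(x)=\sum_jb_j\,x(x-1)\cdots(x-j+1)/(\beta)_j$. Then
$W_\beta(z)=\sum_jb_jz^j(1-z)^{n-j}$, so the hypothesis says that
$\sum_jb_jy^j=b_n\prod_{i=1}^n(y+q_i)$ with $0\le q_i\le1$. Thus
$P=b_nM(x;q_1,\dots,q_n)$, and the nonreal zeros lie in the ellipse of
Proposition~\ref{prop:ellipse} with $s=n$, which is contained in the stated disk. The real
zeros lie in $[-(n-1+\beta),n-1]$ by~\cite[Statement~3.1]{V2}. When every $q_i$ equals
$1$, $P$ is a multiple of $(x+\beta)_n$, which vanishes at $-(n-1+\beta)$.
\end{proof}

\end{document}
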